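\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Spontaneous Breaking of Translation Symmetry\\ in the Bolker--Pacala Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an infinite population in $\R^d$ with translation invariant dispersal and competition can have a crystalline equilibrium, in every dimension $d\ge1$. We assume zero intrinsic mortality, a competition kernel that vanishes like $|x|^\beta$ at the origin, $0<\beta<d$, and offspring that land outside the competition zone of the parent. Then an arbitrarily small even perturbation of the dispersal kernel yields an equilibrium of finite density whose group of translational symmetries is a lattice of prescribed shape. The pattern is maintained by an infinite hierarchy of ever rarer, larger and narrower clumps, so the equilibrium is not sub-Poissonian.
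\end{abstract}

{\bf Keywords}: spatial logistic model, birth-and-death process, stationary state, pattern formation, symmetry breaking, long-range dispersal.

{\bf MSC (2020)}: 60K35, 92D25, 82C22

\section{Introduction and Overview}

\subsection{Introduction}

In the Bolker--Pacala model \cite{BP,LMD}, a population is a locally finite set of points in $\R^d$. A particle at $x$ produces offspring at $y$ with intensity $a^+(y-x)$. It dies at rate $m+\sum_y a^-(x-y)$, the sum being over the other particles. The \emph{dispersal kernel} $a^+$ and the \emph{competition kernel} $a^-$ are even, bounded and integrable. The model was introduced to explain how spatial structure arises in a habitat that has none of its own.

Finkelshtein, Kondratiev, Kozitsky and Kutoviy \cite{FKKK} constructed the evolution of states of the infinite system on a bounded time interval, assuming $a^+\le\theta a^-$ and that mortality dominates dispersal. They showed that competition then prevents clustering. Kondratiev and Kozitsky \cite{KK1,KK2} obtained the evolution for all times, in particular for continuous kernels with $a^-(0)>0$ and suitable decay of $a^+$. A Markov process for the variant with immigration in place of dispersal was constructed in \cite{KR}. Less is known about long times. Fournier and M\'el\'eard \cite{FM} found a Poisson equilibrium when $m=0$ and the kernels are proportional. Survival in related models was proved by Etheridge \cite{Eth} and by Maillard and Penington \cite{MP}, and complete convergence in a discrete model by Birkner and Depperschmidt \cite{BD}. To our knowledge, all the equilibria of bounded density obtained so far are translation invariant.

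On the other hand, simulations of such populations show periodic arrays of clusters \cite{HL,BY}, and the corresponding deterministic equations have periodic steady states, see e.g.\ \cite{HR}. This raises the following question.
\begin{quote}
Can a periodic pattern persist forever in the infinite stochastic system?
\end{quote}
There are two obstacles. A pattern in the continuum can be shifted by an arbitrarily small amount, so nothing restores its position locally, whereas each birth adds a new error. Moreover, large fluctuations destroy pieces of the pattern at a positive rate per unit volume, and these pieces have to be rebuilt in the right place. For Gibbs measures, Israel \cite{Isr} obtained long-range interactions with broken translation symmetry from the variational principle. The present model has no such principle, and it is in general neither reversible nor monotone.

We show that the answer is affirmative in every dimension. The kernels that we use lie in the class fixed in \cite{FKKK}, but outside its self-regulating part. The mechanism is also different from the Turing instability seen in the simulations. We discuss these limitations in Section~\ref{SCon}.

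\subsection{The overview}

Suppose that $m=0$, that $a^-(x)\asymp|x|^\beta$ near the origin, and that offspring land outside the competition zone of their parent. Consider a clump of $N$ particles of diameter $\sigma$. Its members kill each other at a rate of order $N\sigma^\beta$ per capita, which is tiny if the clump is narrow enough. They are also attacked by other particles, but since $a^-$ is even, each intruder kills on average at most one member. Hence the members of a large narrow clump live very long.

We arrange such clumps in levels $k=1,2,\dots$, on sparser and sparser lattices. A component of $a^+$ of small mass $b_k$ carries offspring from each clump of level $k+1$ to many clumps of level $k$. The long life of these offspring more than compensates for the smallness of $b_k$. As a result, the mean density of level $k$ is much larger than that of level $k+1$, and the total density is finite. Each clump inherits its position from a narrower one, so the errors are summable. A damaged clump is restocked from the level above.

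The main difficulty is that the same components of $a^+$ are available to all other particles, which we call \emph{strays}. They could build clumps of their own, feed each other resonantly, and drive the density to infinity. We exclude this by displacing the targets of each component by small pseudo-random amounts, and by an a priori estimate that remains coercive although $a^-(0)=0$.

Three ideas are borrowed. Building long-range order from widely separated scales goes back to Dyson \cite{Dy} and to Bramson and Kalikow \cite{BK}. The symmetry of mutual killing was used by Baccelli, Mathieu and Norros \cite{BMN} to compare two copies of a system with constant birth rate. Lemma~\ref{jitter} rests on a bound for random trigonometric sums of the Salem--Zygmund type \cite{SZ}.

In Section~\ref{Sec2} we formulate the result. The dispersal kernel is constructed in Section~\ref{Sec3}. In Section~\ref{Sec4} we obtain estimates for systems on tori, uniform in the number of levels, and in Section~\ref{Sec5} we pass to the limit.

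\section{The Basic Notions and the Model}\label{Sec2}

\subsection{The notions}

Let $\Gamma$ be the set of locally finite subsets of $\R^d$. We identify $\gamma\in\Gamma$ with its counting measure, and write $\langle f,\gamma\rangle=\sum_{x\in\gamma}f(x)$. Thus $\Gamma$ is a Borel subset of the Polish space $\overline\Gamma$ of all locally finite counting measures with the vague topology. A \emph{state} is a probability measure $\mu$ on $\Gamma$, and $\mu(F)=\int F\,d\mu$. A \emph{cylinder function} is a measurable function of $\gamma\cap\Lambda$ for some bounded $\Lambda$. By $B_r$ we denote the closed ball of radius $r$ around the origin, and $\langle a\rangle=\int a(x)\,dx$.

\subsection{The model}

Throughout, $m=0$. With $E^\pm(x,\gamma)=\sum_{y\in\gamma}a^\pm(x-y)$, the generator is
\begin{align}\label{L}
(LF)(\gamma)={}&\sum_{x\in\gamma}E^-(x,\gamma\setminus x)\,[F(\gamma\setminus x)-F(\gamma)]\\
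&+\int_{\R^d}E^+(y,\gamma)\,[F(\gamma\cup y)-F(\gamma)]\,dy.\notag
\end{align}
It commutes with all translations of $\R^d$.

\begin{definition}\label{eq}
A state $\mu$ is an \emph{equilibrium} if, for each bounded $\Lambda$,
\begin{equation}\label{finite}
\sup_{x\in\R^d}\mu\bigl(\gamma(\Lambda+x)\bigr)<\infty,\qquad
\mu\Bigl(\sum_{x\in\gamma\cap\Lambda}E^-(x,\gamma\setminus x)\Bigr)<\infty,
\end{equation}
and $\mu(LF)=0$ for all bounded cylinder functions $F$.
\end{definition}

Condition \eqref{finite} makes $LF$ integrable. So an equilibrium is a stationary solution of the Fokker--Planck equation with finite density and finite death rate.

\begin{assumption}\label{ass}
The kernels $a^-$ and $a_0^+$ are continuous, even and nonnegative, and their supports are compact and disjoint. For some $\beta\in(0,d)$ and $c\ge1$,
\begin{equation}\label{beta}
c^{-1}|x|^\beta\le a^-(x)\le c|x|^\beta
\end{equation}
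in a neighborhood of the origin.
\end{assumption}

An example is $a^-(x)=|x|^{1/2}(1-|x|)_+$, with $a_0^+$ supported in $2\le|x|\le3$. Any continuous, even, compactly supported competition kernel that is positive at the origin can be made to satisfy \eqref{beta} by changing it on an arbitrarily small ball.

\subsection{The statement}

\begin{theorem}\label{main}
Let $d\ge1$, let Assumption~\ref{ass} hold, and let $\cL\subset\R^d$ be a lattice of full rank. For every $\varepsilon>0$ there exist $\ell>0$ and an even smooth function $\tilde a\ge0$, with $\langle\tilde a\rangle+\|\tilde a\|_\infty\le\varepsilon$, such that the model with kernels $a^+=a_0^++\tilde a$ and $a^-$ has an equilibrium $\mu$ with the following properties.
\begin{enumerate}
\item[(i)] The translations that preserve $\mu$ are exactly those of $\ell\cL$.
\item[(ii)] $\mu\bigl(\{\gamma:\gamma(B_\varepsilon)\ge1/\varepsilon\}\bigr)\ge1-\varepsilon$.
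\item[(iii)] The mean number of particles per period cell is finite and positive. A fraction at least $1-\varepsilon$ of it comes from particles within distance $\varepsilon$ of $\ell\cL$.
\end{enumerate}
\end{theorem}

In particular, the translates of $\mu$ form a $d$-dimensional torus of distinct equilibria.

A solution of an infinite-volume equation might conceivably be unrelated to the behavior of large finite populations. The next statement shows that this is not the case here. Let $D$ be a half-open fundamental parallelepiped of $\ell\cL$ with a vertex at the origin, and put $\Lambda_n=nD$. Let $\gamma^n_t$ be the finite birth-and-death process in $\Lambda_n$ in which offspring that land outside $\Lambda_n$ are discarded. We start it from $\gamma\cap\Lambda_n$, where $\gamma$ has law $\mu$.

\begin{proposition}\label{box}
For $\mu$ as in Theorem~\ref{main}, every bounded cylinder function $F$ and every $t\ge0$,
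\[
\lim_{n\to\infty}\ n^{-d}\sum_{z\in\ell\cL\cap\Lambda_n}\E\,F(\gamma^n_t-z)=\mu(F).
\]
\end{proposition}

\section{The Dispersal Kernel}\label{Sec3}

\subsection{Setting}

A linear change of variables preserves the form of \eqref{L} and Assumption~\ref{ass}, and changes distances and norms by fixed factors. We may therefore assume that $\cL$ is a multiple of $\Z^d$ and that \eqref{beta} holds for $|x|\le\sqrt d$. We may also assume that $\varepsilon<1/4$ and that $2\varepsilon$ is smaller than the distance between $\supp a^-$ and $\supp a_0^+$.

Fix $\alpha\in(\beta,d)$ and an even smooth probability density $\varphi$ supported in $B_{1/3}$. From now on, $C$ denotes constants that depend only on $d$, $a^-$, $a_0^+$, $\alpha$ and $\varphi$. Set
\[
g(x)=|x|^{-\alpha}\,\I_{\{|x|\le\sqrt d\}},\qquad
\varphi_\sigma=\sigma^{-d}\varphi(\cdot/\sigma),\qquad
q_\sigma=\varphi_\sigma*\varphi_\sigma*\varphi_\sigma .
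\]
Then $g\in L^1$, the probability density $q_\sigma$ is supported in $B_\sigma$, and
\begin{equation}\label{gq}
\|g*q_\sigma\|_\infty\le C\sigma^{-\alpha}.
\end{equation}

Let $\T$ be a torus of integer side and volume $|\T|$, divided into unit cubes $Q$. Functions and measures on $\T$ are identified with periodic ones on $\R^d$. For a family $Y=(Y_Q)$ of nonnegative random variables, put
\[
[Y]_1=\frac1{|\T|}\sum_Q\|Y_Q\|_{3/2},\qquad
[Y]_2=\Bigl(\frac1{|\T|}\sum_Q\|Y_Q\|_2^2\Bigr)^{1/2},
\]
where $\|\cdot\|_p$ is the $L^p$ norm on the probability space. Clearly $[Y]_1\le[Y]_2$. We apply this notation to a random measure $\zeta$ with $Y_Q=\zeta(Q)$, and to a random function $h$ with $Y_Q=\sup_Q|h|$.

\begin{lemma}\label{jitter}
Let $\ell$ be an even positive integer, $\sigma,r\in(0,1/4)$ and $\delta>0$. For an even integer $n$, set
\[
V=\ell(\Z+\tfrac12)^d\cap(-n\ell/2,\,n\ell/2)^d,\qquad |V|=n^d.
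\]
If $n$ is large enough, there exist $u_v\in B_r$, $v\in V$, with $u_{-v}=-u_v$, such that the even probability density
\[
P=\frac1{|V|}\sum_{v\in V}q_\sigma(\cdot-v-u_v)
\]
satisfies $\|P\|_\infty\le1$ and, for every torus $\T$ and every random measure $\zeta$ on it,
\begin{align}
[g*P*\zeta]_1&\le C\sigma^{-\alpha}[\zeta]_1,\label{crude}\\
[g*P*\zeta]_1&\le Cr^{-d}[\zeta]_1+\delta[\zeta]_2.\label{fine}
\end{align}
\end{lemma}

The proof is given in the Appendix. The point of \eqref{fine} is that it does not involve $\sigma$.

\subsection{The choice of parameters}

Let $\tau\in(0,1/2)$ and $\rho_1\ge1$ be given. They will be fixed in Section~\ref{Sec5}. Put
\[
\tau_k=2^{-k}\tau,\qquad r_k=2^{-k-2}\varepsilon .
\]
We choose positive numbers $b_k$, $\rho_{k+1}$, $\ell_k$ inductively, and define
\begin{equation}\label{def}
N_k=\rho_k\ell_k^d,\qquad \psi_k=b_k\rho_{k+1}\ell_k^d,\qquad \sigma_k^\beta N_k^2=\psi_k .
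\end{equation}
Here $\ell_k$ will be the spacing of the clumps of level $k$, $N_k$ their size, $\sigma_k$ their width, and $\psi_k$ the influx into one of them. The last equality in \eqref{def}, which defines $\sigma_k$, balances the influx against competition inside the clump.

Step $k\ge1$ consists of three choices, made in the following order. Conditions that involve the index $0$ are omitted. First take $b_k$ so small that
\begin{equation}\label{cb}
b_k\le2^{-k}r_k^d,\qquad b_k\le\tfrac12\tau_{k-1}^2\,b_{k-1}\,\rho_k/\rho_{k-1}.
\end{equation}
Next take $\rho_{k+1}$ so small that
\begin{equation}\label{crho}
\rho_{k+1}\le\tau_k^2\min\{1,\rho_k\},\qquad \rho_{k+1}\le2^{-k}\sigma_j^\alpha\quad\text{for }1\le j\le k-1.
\end{equation}
As $\ell_k\to\infty$, both $N_k$ and $\psi_k$ are proportional to $\ell_k^d$, and $\sigma_k\to0$. So finally we can take $\ell_k$ so large that
\begin{gather}
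\sigma_k\le\min\{r_k,\sigma_{k-1}/2\},\qquad N_k\ge\max\{N_{k-1},1/\tau_k\},\label{cl1}\\
\sqrt{\rho_1\ell_k^d}+\sum_{i<k}N_i\le\tau_k^2\psi_k.\label{cl2}
\end{gather}
We also require that $\ell_1$ be an even integer with $\ell_1>8\sqrt d$, and that $B_{\ell_1/8}$ contain the supports of $a^-$ and $a_0^+$. For $k\ge2$ and $j=k-1$, we require that $n=\ell_{j+1}/\ell_j$ be an even integer for which Lemma~\ref{jitter} applies with
\[
\ell=\ell_j,\qquad\sigma=\sigma_j,\qquad r=r_j,\qquad\delta=\delta_j:=1/(jN_j).
\]
These four numbers are already known when $\ell_{j+1}$ is chosen. Denote by $V_j$, $u_{j,v}$ and $P_j$ the objects provided by the lemma, and set
\begin{equation}\label{atilde}
\tilde a=\sum_{j\ge1}b_jP_j .
\end{equation}
The sum is locally finite, so $\tilde a$ is smooth. By \eqref{cb}, $\langle\tilde a\rangle+\|\tilde a\|_\infty\le2\sum_jb_j\le\varepsilon$. From \eqref{def}--\eqref{crho} we also get
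\begin{equation}\label{cons}
\frac{b_k}{|V_k|}N_{k+1}=\psi_k,\qquad
N_k\sum_{j>k}b_j\le\tau_k^2\psi_k,\qquad
b_k\ell_k^d\sum_{i\ge k+2}\rho_i\le\tau_k^2\psi_k,
\end{equation}
as well as $\sum_{i\ge2}\rho_i\le1$.

The \emph{sites of level $k$} are the points of $\cS_k=\ell_k(\Z+\frac12)^d$. Since $\ell_{k+1}/\ell_k$ is even, $\cS_i\subset\ell_k\Z^d$ for $i>k$. Hence the sets $\cS_k$ are disjoint subsets of $(\ell_1/2)\Z^d$, and
\begin{equation}\label{sums}
\cS_i+\cS_j=\cS_{\min\{i,j\}}\quad(i\ne j),\qquad \cS_i+\cS_i=\ell_i\Z^d .
\end{equation}
Note that $V_k\subset\cS_k$. Every $x\in\cS_k$ has a unique representation $x=x'+v$ with $x'\in\cS_{k+1}$ and $v\in V_k$. We call $x'$ the \emph{parent site} of $x$.

\section{The Finite Systems}\label{Sec4}

\subsection{Setting}

Fix $K\ge2$ and let $\T=\R^d/\ell_K\Z^d$. Sites are now taken modulo $\ell_K\Z^d$. There are $|\T|/\ell_k^d$ sites of level $k\le K$, and in particular one of level $K$.

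We define a Markov process of finite labelled configurations $\eta$ on $\T$. Each particle is either a \emph{stray} or a \emph{member of the clump $x$}, for some site $x$ of level $k<K$. The transitions are as follows.
\begin{enumerate}
\item[(a)] A particle at $y$ produces offspring with intensity $a_0^+(\cdot-y)$. For each $j<K$ and $v\in V_j$, it also produces offspring through the \emph{channel} $(j,v)$, with intensity
\[
\frac{b_j}{|V_j|}\,q_{\sigma_j}(\cdot-y-v-u_{j,v}).
\]
If the parent is a member of a clump $x\in\cS_{j+1}$, its offspring through the channel $(j,v)$ are members of the clump $x+v\in\cS_j$. All other offspring are strays.
\item[(b)] The site of level $K$ carries a source. It acts like a clump of $N_K$ immortal members placed at that site, which use only the channels $(K-1,v)$ and do not compete. The source is not part of $\eta$.
\item[(c)] A particle at $y$ dies at rate $E^-(y,\eta\setminus y)+\kappa|\eta|$, where $\kappa>0$ will be chosen below.
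\end{enumerate}
The labels do not affect the evolution of positions. The number $|\eta|$ is dominated by a birth-and-death chain with affine birth rate and death rate $\kappa n^2$. Hence the empty configuration is positive recurrent, and the process has a stationary law under which $|\eta|$ has all moments. Throughout this section, $\PP$, $\E$ and $\|\cdot\|_p$ refer to this law. The particles have distinct positions almost surely. We shall use stationarity only in the following form: for a function of $\eta$ bounded by a polynomial in $|\eta|$, the mean rate of increase equals the mean rate of decrease.

Let $\xi$ be the configuration of strays, $\zeta_k$ that of all members of level $k$, and $M_x$ the size of the clump $x$. For the source we put $M_x=N_K$. The line of ancestors of a member of the clump $x\in\cS_k$ passes through one prescribed channel of each level $j=k,\dots,K-1$. Since $\sum_{j\ge k}\sigma_j\le2\sigma_k$ and $\sum_j(r_j+\sigma_j)\le\varepsilon/2$, it follows that
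\begin{equation}\label{loc}
\text{the clump $x$ lies in a fixed ball of radius $2\sigma_k$, and in $x+B_{\varepsilon/2}$.}
\end{equation}

\subsection{The upper bounds}

The following lemma replaces the usual logistic bound, which is not available when $a^-(0)=0$.

\begin{lemma}\label{coer}
Let $S\subset\T$ be a Borel set of diameter at most $s\le\sqrt d$. Let $\chi$ consist of the particles in $S$ whose labels belong to a given set. Suppose that new particles join $\chi$ with a spatial intensity not exceeding a random function $\lambda$. Put $M=|\chi|$ and $\Phi=\sup_S(g*\lambda)$. Then
\begin{gather}
\E\sum_{x\in\chi}\Bigl(\sum_{y\in\chi\setminus x}|x-y|^{-(\alpha-\beta)/2}\Bigr)^2\le C\|M\|_3\|\Phi\|_{3/2},\label{sing}\\
\|M\|_3^2\le1+Cs^{\alpha-\beta}\|\Phi\|_{3/2}.\label{sqrt}
\end{gather}
\end{lemma}

\begin{proof}
For $A>0$, consider $G=\sum_{\{x,y\}\subset\chi}\min\{g(x-y),A\}$. Births increase $G$ at rate at most $M\Phi$. By \eqref{beta}, a particle $x\in\chi$ dies at rate at least $c^{-1}\sum_{y\in\chi\setminus x}|x-y|^\beta$. Its death decreases $G$ by $\sum_{y\in\chi\setminus x}\min\{g(x-y),A\}$. We use stationarity and let $A\to\infty$ to obtain
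\[
\E\sum_{x\in\chi}\Bigl(\sum_{y\in\chi\setminus x}|x-y|^\beta\Bigr)\Bigl(\sum_{y\in\chi\setminus x}|x-y|^{-\alpha}\Bigr)\le c\,\E[M\Phi].
\]
The Cauchy--Schwarz inequality on the left and H\"older's inequality on the right give \eqref{sing}.

The left-hand side of \eqref{sing} is at least $s^{\beta-\alpha}\E[M(M-1)^2]$. Since $M^3\le1+4M(M-1)^2$, we get
\[
\|M\|_3^3\le1+Cs^{\alpha-\beta}\|M\|_3\|\Phi\|_{3/2}.
\]
This implies \eqref{sqrt} if $\|M\|_3\ge1$. Otherwise \eqref{sqrt} is trivial.
\end{proof}

Let $\lambda_0$ be the spatial intensity with which strays are born, and set
\[
X=\frac1{|\T|}\sum_Q\|\xi(Q)\|_3^2 .
\]

\begin{lemma}\label{upper}
Uniformly in $K$ and $\kappa$,
\begin{gather}
\|M_x\|_3\le CN_k\qquad(x\in\cS_k,\ k\le K),\label{up1}\\
X+[g*\lambda_0]_1\le C\rho_1 .\label{up2}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{coer} to the clump $x\in\cS_k$, with $s=4\sigma_k$, see \eqref{loc}. By \eqref{gq} and \eqref{cons}, we can take $\Phi\le C\sigma_k^{-\alpha}\psi_kM_{x'}/N_{k+1}$. Hence, by \eqref{def},
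\[
\|M_x\|_3^2\le1+C\sigma_k^{-\beta}\psi_k\frac{\|M_{x'}\|_3}{N_{k+1}}=1+CN_k^2\,\frac{\|M_{x'}\|_3}{N_{k+1}} .
\]
Thus the numbers $A_k=\max_{x\in\cS_k}\|M_x\|_3/N_k$ satisfy $A_K=1$ and $A_k^2\le1+CA_{k+1}$. By downward induction $A_k\le1+C$, which proves \eqref{up1}.

A clump meets at most $2^d$ unit cubes, and a cube meets at most one clump. Therefore
\begin{equation}\label{zeta}
[\zeta_i]_1\le C\rho_i,\qquad[\zeta_i]_2\le CN_i,\qquad[\xi]_1\le[\xi]_2\le\sqrt X .
\end{equation}
Lemma~\ref{coer}, applied to the strays in each cube, gives
\begin{equation}\label{X}
X\le1+C[g*\lambda_0]_1 .
\end{equation}
By rule (a), with all indices between $1$ and $K-1$,
\[
\lambda_0=a_0^+*\eta+\sum_jb_jP_j*\xi+\sum_i\sum_{j\ge i}b_jP_j*\zeta_i+\sum_i\sum_{j\le i-2}b_jP_j*\zeta_i .
\]
We estimate the contributions of these four terms to $[g*\lambda_0]_1$.

The function $g*a_0^+$ is bounded and has compact support. So the first term contributes at most $C[\eta]_1\le C(\sqrt X+\rho_1)$.

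By \eqref{fine} and \eqref{cb}, the second contributes at most
\[
\sum_jb_j(Cr_j^{-d}+\delta_j)\sqrt X\le C\sqrt X .
\]

By \eqref{fine}, \eqref{zeta} and the monotonicity of $N_i$, the third contributes at most
\[
C\sum_jb_j\sum_{i\le j}\bigl(r_j^{-d}\rho_i+\delta_jN_i\bigr)\le C\rho_1+C\sum_jb_j\,j\delta_jN_j\le C\rho_1 .
\]

For the fourth we use \eqref{crude} and the second condition in \eqref{crho}. It contributes at most
\[
C\sum_i\sum_{j\le i-2}b_j\sigma_j^{-\alpha}\rho_i\le C\sum_i2^{1-i}\sum_jb_j\le C .
\]

Altogether $[g*\lambda_0]_1\le C(\sqrt X+\rho_1)$. Since $X$ is finite, this and \eqref{X} give \eqref{up2}.
\end{proof}

By Lemma~\ref{upper}, $\E|\eta|^2$ is bounded uniformly in $\kappa$ when $K$ is fixed. We now fix $\kappa=\kappa(K)$ so that
\begin{equation}\label{kappa}
\kappa\,\E|\eta|^2\le1/K .
\end{equation}

\subsection{The lower bound}

Let $p_k$ be the average of $\PP(M_x<\tau_kN_k)$ over $x\in\cS_k$.

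\begin{lemma}\label{lower}
For all $k\le K$, we have $p_k\le C\tau$.
\end{lemma}

\begin{proof}
Fix $k<K$. For $x\in\cS_k$, let $Z_x=x+\supp a^-+B_\varepsilon$. By \eqref{loc}, this zone contains every particle that competes with a member of the clump $x$. The zones of distinct sites are disjoint. Call a particle in $Z_x$ an \emph{intruder} if it is not a member of that clump. Let $I_x$ be the total birth rate of intruders, and let $D_x$ be the total rate at which they kill members of the clump.

Since $a^-$ is even, $D_x$ is also the rate at which members kill intruders. Stationarity of the number of intruders thus gives
\begin{equation}\label{sym}
\E D_x\le\E I_x .
\end{equation}

We claim that the average of $\E I_x$ over $x\in\cS_k$ is at most $C\tau_k^2\psi_k$. Consider first the intruders whose parents are strays. Let $Z$ be the union of the zones of level $k$. The total birth rate of these intruders is at most $\int a^+(w)\,\xi(Z-w)\,dw$. The set $Z-w$ meets at most $C|\T|/\ell_k^d$ cubes. By the Cauchy--Schwarz inequality,
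\[
\E\,\xi(Z-w)\le C\sqrt{|\T|/\ell_k^d}\,\sqrt{|\T|X}.
\]
So the contribution per site is at most $C\sqrt{X\ell_k^d}\le C\tau_k^2\psi_k$, by \eqref{up2} and \eqref{cl2}.

Now let the parent be a member of a clump $y\in\cS_i$. Its offspring produced by $a_0^+$ lie in $y+\supp a_0^++B_\varepsilon$. This set misses $Z_y$ by the choice of $\varepsilon$, and it misses all other zones by the choice of $\ell_1$. Its offspring through a channel $(j,v)$ lie within distance $\varepsilon$ of the point $y+v\in(\ell_1/2)\Z^d$, so they can be in $Z_x$ only if $y+v=x$. If $j=k$ and $i=k+1$, they are members of the clump $x$ and not intruders. The same applies to the offspring of the source. By \eqref{sums}, three cases remain, and we bound their contributions per site using \eqref{up1}.
\begin{itemize}
\item $i=k<j$. The contribution is at most $CN_k\sum_{j>k}b_j$.
\item $j=k$ and $i\ge k+2$. The contribution is at most $Cb_k\ell_k^d\sum_{i\ge k+2}\rho_i$.
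\item $i=j<k$. For each $i$, there are $|V_i|$ clumps $y=x-v$, each sending offspring to $Z_x$ at rate at most $b_iM_y/|V_i|$. The contribution is at most $C\sum_{i<k}N_i$.
\end{itemize}
By \eqref{cons} and \eqref{cl2}, each of these is at most $C\tau_k^2\psi_k$. This proves the claim.

Put $n_k=\lceil\tau_kN_k\rceil\le2\tau_kN_k$, and consider the function $\min\{M_x,n_k\}$. By \eqref{cons}, it increases at rate $\psi_k(M_{x'}/N_{k+1})\I_{\{M_x<n_k\}}$. It can decrease only when $M_x\le n_k$. By \eqref{beta}, \eqref{loc} and \eqref{def}, it does so at rate at most
\[
c(4\sigma_k)^\beta n_k^2+D_x+\kappa|\eta|^2\le C\tau_k^2\psi_k+D_x+\kappa|\eta|^2 .
\]
Note that $\kappa\E|\eta|^2\le1\le\tau_k^2\psi_k$, by \eqref{kappa} and \eqref{cl2}. Stationarity and \eqref{sym} therefore yield
\[
\tau_{k+1}\psi_k\,\PP\bigl(M_x<\tau_kN_k,\ M_{x'}\ge\tau_{k+1}N_{k+1}\bigr)\le C\tau_k^2\psi_k+\E I_x .
\]
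Average this over $x\in\cS_k$. Each site of level $k+1$ is the parent of the same number of sites, so
\[
p_k\le p_{k+1}+C\tau_k^2/\tau_{k+1}=p_{k+1}+2C\tau_k .
\]
Since $p_K=0$ and $\sum_k\tau_k=\tau$, the lemma follows.
\end{proof}

\section{The Equilibrium State}\label{Sec5}

\subsection{The infinite-volume limit}

\begin{proof}[Proof of Theorem~\ref{main}]
The constants in Lemmas~\ref{upper} and \ref{lower} do not depend on $\tau$ or $\rho_1$. Fix $\tau$ so that Lemma~\ref{lower} gives $p_k\le\varepsilon$. The value of $\rho_1$ will be specified in Step 4. Take $\tilde a$ from \eqref{atilde}, and let $\ell\cL=\ell_1\Z^d$.

\smallskip\noindent\emph{Step 1: compactness.}
Take the stationary configuration on $\T$, forget the labels, and extend it periodically to $\R^d$. Shift it by $-z$, where $z$ is an independent, uniformly chosen site of level $1$. The resulting state $\mu_K$ is invariant under $\ell_1\Z^d$.

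Let $\Lambda$ be bounded. By Lemma~\ref{upper}, for fixed $k$, the number of strays and of members of levels at most $k$ in $\Lambda$ has second moment bounded uniformly in $K$. The mean number of the remaining particles in $\Lambda$ is at most a constant, independent of $k$ and $K$, times $\sum_{i>k}\rho_i$. Hence
\begin{equation}\label{UI}
\gamma(\Lambda)\ \text{is uniformly integrable under the states }\mu_K .
\end{equation}
Along a subsequence, $\mu_K$ converges weakly to a probability measure $\mu$ on $\overline\Gamma$, and the intensity measures converge vaguely. The limit is invariant under $\ell_1\Z^d$ and satisfies the first condition in \eqref{finite}.

On $\T$, the mean death rate in each cube equals the mean birth rate there. The average of the latter over the cubes is at most $C\rho_1$. For $f\ge0$ continuous with compact support, the function $\gamma\mapsto\langle f\,(a^-*\gamma),\gamma\rangle$ is continuous and nonnegative, and it equals $\sum_{x\in\gamma}f(x)E^-(x,\gamma\setminus x)$ because $a^-(0)=0$. Fatou's lemma gives the second condition in \eqref{finite}.

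\smallskip\noindent\emph{Step 2: there are no multiple points.}
Let $S$ be an open cube of side $1$, and let $\lambda$ be the total birth intensity on $\T$. Put
\[
w(z)=\bigl\|\sup\nolimits_{S+z}(g*\lambda)\bigr\|_{3/2}.
\]
The laws of $w(z)$, with $z$ uniform on $\cS_1$, are tight as $K$ varies. Indeed, the part due to births of strays has bounded average, by \eqref{up2}. The part due to births of members vanishes unless $S+z$ is within distance $\sqrt d+1$ of a site. Near a site of level $k$ it is bounded by a constant that does not depend on $K$, by \eqref{up1}. The proportion of those $z$ for which $S+z$ is near a site of level greater than $k$ tends to zero as $k\to\infty$, uniformly in $K$.

Given $\delta>0$, choose $A$ so that $w(z)>A$ for a proportion at most $\delta$ of the sites $z$, for every $K$. For the other $z$, apply Lemma~\ref{coer} to all particles in $S+z$. By \eqref{sing} and \eqref{sqrt}, the $\mu_K$-probability that $S$ contains two particles at distance less than $r$ is at most $\delta+C(1+A)^{3/2}r^{\alpha-\beta}$. When points are counted with multiplicity, this event is open in $\overline\Gamma$. So the bound also holds for $\mu$. Letting $r\to0$ and then $\delta\to0$, we conclude that $\mu(\Gamma)=1$.

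\smallskip\noindent\emph{Step 3: stationarity.}
Let $F(\gamma)=e^{-\langle f,\gamma\rangle}$, with $f\ge0$ continuous and compactly supported. Then
\[
LF=F\,\bigl\langle a^+*(e^{-f}-1),\gamma\bigr\rangle+F\,\bigl\langle(e^f-1)(a^-*\gamma),\gamma\bigr\rangle .
\]
Let $L^{(n)}$ be the generator in which \eqref{atilde} is truncated to $j<n$. The function $L^{(n)}F$ is continuous on $\overline\Gamma$. Since $F\langle e^f-1,\gamma\rangle$ is bounded, $|L^{(n)}F|$ is at most a constant times $\gamma(\Lambda)$, for some bounded $\Lambda$. By \eqref{UI},
\[
\mu_K(L^{(n)}F)\to\mu(L^{(n)}F)
\]
along our subsequence.

For large $K$, the shifts of $F$ are functions on the torus, and their mean rate of change is zero. The source contributes $O(b_{K-1}\rho_K)$ to the average of this rate over $z$. The additional death rate contributes at most $1/K$, by \eqref{kappa}. Hence $\mu_K(L^{(K)}F)\to0$. Finally, the mean of $|LF-L^{(n)}F|$ is $O(\sum_{j\ge n}b_j)$, uniformly under $\mu$ and all $\mu_K$. Therefore $\mu(LF)=0$.

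Now fix an open ball $\Lambda$. By \eqref{finite}, for bounded functions $F$ of $\gamma\cap\Lambda$, the quantity $\mu(LF)$ is the integral of $F$ against a finite signed measure on the configurations in $\Lambda$. We have shown that its Laplace functional vanishes, so this measure is zero. Thus $\mu$ is an equilibrium.

\smallskip\noindent\emph{Step 4: the pattern.}
By Lemma~\ref{lower} and \eqref{loc},
\[
\mu_K\bigl(\{\gamma(B_\varepsilon)\ge\tau_1N_1\}\bigr)\ge1-\varepsilon .
\]
This event is closed, so the same holds for $\mu$. Since $N_1\ge\rho_1$, we obtain (ii) if $\rho_1\ge1/(\varepsilon\tau_1)$.

Let $U=\ell_1\Z^d+B_\varepsilon$. The mean number of particles in $U$ per period cell is at least $\frac12\tau_1\rho_1\ell_1^d$. Under $\mu_K$, the particles outside $U$ are strays or members of levels $i\ge2$. By Lemma~\ref{upper}, their mean number per cell is at most
\[
\ell_1^d\Bigl(\sqrt X+C\sum_{i\ge2}\rho_i\Bigr)\le C\sqrt{\rho_1}\,\ell_1^d .
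\]
The complement of $U$ is open, so this bound passes to $\mu$. The ratio of the second quantity to the first is at most $C/(\tau\sqrt{\rho_1})$. Taking $\rho_1$ large, we obtain (iii).

Suppose that a translation $t\notin\ell_1\Z^d$ preserves $\mu$. Some integer multiple of $t$ has a coordinate at distance at least $\ell_1/3$ from $\ell_1\Z$, and so maps $U$ into its complement. This is impossible, since $U$ carries more than half of the intensity. This proves (i).
\end{proof}

\subsection{The evolution in large boxes}

\begin{proof}[Proof of Proposition~\ref{box}]
Let $L_n$ and $T^n_t$ be the generator and the semigroup of the process in $\Lambda_n$. The process does not explode, as its size is dominated by a Yule process. For a function $G$ of $\gamma\cap\Lambda_n$, let $\mathrm{Lip}(G)$ be the supremum of its changes under the addition of one particle. We first show that
\begin{equation}\label{lip}
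\mathrm{Lip}(T^n_tG)\le e^{\langle a^+\rangle t}\,\mathrm{Lip}(G).
\end{equation}

Couple two copies $\gamma$, $\gamma'$ so that births, and deaths of common particles, occur in both copies at the largest possible rate. Let $\Delta$ be their symmetric difference. Births add points to $\Delta$ at rate at most $\langle a^+\rangle|\Delta|$. Deaths of common particles add points to $\Delta$ at rate at most
\[
\sum_{y\in\gamma\cap\gamma'}\ \sum_{x\in\Delta}a^-(y-x).
\]
Since $a^-$ is even, the points of $\Delta$ are killed by common particles at exactly this rate, cf.\ \cite{BMN}. Hence $\E|\Delta_t|\le e^{\langle a^+\rangle t}|\Delta_0|$, which gives \eqref{lip}.

Now set
\[
F_n(\gamma)=n^{-d}\sum_{z\in\ell\cL\cap\Lambda_n}F\bigl((\gamma\cap\Lambda_n)-z\bigr).
\]
Then $\mathrm{Lip}(F_n)=O(n^{-d})$, and $\mu(F_n)\to\mu(F)$ by periodicity. The function $T^n_sF_n$ is a bounded cylinder function, so $\mu(LT^n_sF_n)=0$. By the backward Kolmogorov equation and \eqref{finite},
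\[
\mu(T^n_tF_n)-\mu(F_n)=\int_0^t\mu\bigl((L_n-L)T^n_sF_n\bigr)\,ds .
\]
The operator $L-L_n$ accounts for the births and deaths in $\Lambda_n$ caused by particles outside $\Lambda_n$. The mean rate of these deaths is $O(n^{d-1})$, by \eqref{finite}, periodicity and the finite range of $a^-$. The mean rate of these births is
\[
\int a^+(w)\,\mu\bigl(\gamma((\Lambda_n-w)\setminus\Lambda_n)\bigr)\,dw=o(n^d),
\]
by dominated convergence. Together with \eqref{lip}, this gives $\mu(T^n_tF_n)-\mu(F_n)\to0$.
\end{proof}

\section{Concluding Remarks}\label{SCon}

Theorem~\ref{main} shows that even, bounded, integrable and translation invariant kernels do not force the equilibria of the model to be homogeneous. This is so even on the line, and even when competition has finite range. The shape of the lattice is encoded in the dispersal kernel. Its position is not, and this is what the population remembers.

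The state $\mu$ has finite density but infinite local variance. Indeed, by Lemma~\ref{lower}, the cube $[-\ell_1,\ell_1]^d$ contains at least $\tau_kN_k$ particles with $\mu$-probability at least $\frac12(\ell_1/\ell_k)^d$. The second moment of the number of particles in this cube is thus at least $\frac12\ell_1^d\tau_k^2\rho_k^2\ell_k^d$ for every $k$. By \eqref{cl2}, this is at least $\frac12\ell_1^db_k^{-2}$, which tends to infinity. So $\mu$ lies outside the class of sub-Poissonian states studied in \cite{FKKK,KK1,KK2}.

Our construction needs particles whose expected lifetimes are arbitrarily long. This is why we assume that $m=0$, that $a^-(0)=0$, and that offspring land outside the competition zone. It also needs the specially chosen long-range tail \eqref{atilde}. We have not proved that periodic equilibria exist when $m>0$, when $a^-(0)>0$, or when both kernels have finite range. In particular, it remains open whether the Turing patterns of \cite{HL,BY} have true long-range order in some dimension.

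\appendix
\section{Proof of Lemma~\ref{jitter}}

The summands of $P$ have disjoint supports. Hence $\|P\|_\infty\le C\sigma^{-d}/|V|\le1$ for large $n$.

Suppose that $|h|\le A$ and that $h$ is supported in a ball of radius $\sqrt d+1$. Then $\sup_Q|h*\zeta|$ is at most $A$ times the $\zeta$-mass of a bounded number of translates of $Q$, by integer vectors that do not depend on $Q$. By Minkowski's inequality,
\begin{equation}\label{mink}
[h*\zeta]_1\le CA[\zeta]_1 .
\end{equation}
Applying this to each summand of $g*P$ and using \eqref{gq}, we obtain \eqref{crude} for any choice of the $u_v$.

To prove \eqref{fine}, choose the $u_v$ at random. Let them be uniform in $B_r$, independent for distinct pairs $\{v,-v\}$, and subject to $u_{-v}=-u_v$. Put $W=|V|^{-1}\sum_v\delta_{v+u_v}$, and let $\overline W$ be its expectation. Thus $P=W*q_\sigma$. We claim that, given $\omega>0$, for all large $n$ there is a realization with
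\begin{equation}\label{four}
\sup_{p\in\R^d}\bigl|\widehat{\varphi_\sigma}(p)\bigr|\,\bigl|\widehat W(p)-\widehat{\overline W}(p)\bigr|\le\omega .
\end{equation}

Choose $R$, independent of $n$, such that $|\widehat{\varphi_\sigma}(p)|\le\omega/2$ for $|p|>R$. Then only $p\in B_R$ need be considered. The number
\[
\widehat W(p)=|V|^{-1}\sum_v\cos\bigl(p\cdot(v+u_v)\bigr)
\]
is an average of $n^d/2$ independent random variables with values in $[-1,1]$. By Hoeffding's inequality, it differs from its mean by more than $\omega/2$ with probability at most $2\exp(-n^d\omega^2/16)$. The function $\widehat W-\widehat{\overline W}$ has Lipschitz constant at most $Cn\ell$. It therefore suffices to control it on a net in $B_R$ whose cardinality is polynomial in $n$. A union bound proves the claim.

Fix such a realization and write
\[
g*P*\zeta=g*q_\sigma*\overline W*\zeta+(g*\varphi_\sigma)*h,\qquad
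h=(W-\overline W)*\varphi_\sigma*(\varphi_\sigma*\zeta).
\]
The function $g*q_\sigma*\overline W$ is an average of translates of $g*q_\sigma*(\I_{B_r}/|B_r|)$, which is bounded by $C\langle g\rangle r^{-d}$. By \eqref{mink}, the first term contributes at most $Cr^{-d}[\zeta]_1$.

For the second term, Parseval's identity on $\T$ and \eqref{four} give, for every realization of $\zeta$,
\[
\|h\|_{L^2(\T)}^2\le\omega^2\|\varphi_\sigma*\zeta\|_{L^2(\T)}^2\le C\omega^2\|\varphi_\sigma\|_{L^2}^2\sum_Q\zeta(Q)^2 .
\]
By the Cauchy--Schwarz inequality and the bound $\|g*\varphi_\sigma\|_{L^2}\le\langle g\rangle\|\varphi_\sigma\|_{L^2}$,
\[
\sum_Q\sup_Q\bigl|(g*\varphi_\sigma)*h\bigr|^2\le C\|\varphi_\sigma\|_{L^2}^2\,\|h\|_{L^2(\T)}^2 .
\]
Taking expectations, we get
\[
[(g*\varphi_\sigma)*h]_1\le[(g*\varphi_\sigma)*h]_2\le C\omega\|\varphi_\sigma\|_{L^2}^2[\zeta]_2 .
\]
It remains to choose $\omega$ so that $C\omega\|\varphi_\sigma\|_{L^2}^2\le\delta$. \qed

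\end{document}
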